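# Sharp frequency thresholds for Turing instability on homogeneous and heterogeneous higher-order temporal network systems

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Turing instability on a rapidly oscillating network is usually predicted from the time-averaged network. Existing theory justifies this for each fixed network at sufficiently high frequency. We determine how high the frequency must be for activator–inhibitor systems on higher-order temporal networks with $N$ nodes and bounded coupling. We first give an exact instability criterion for the averaged undirected system that needs no common eigenbasis. We then bound the error of averaging at frequency $f$. On undirected networks the true growth rate exceeds the averaged one by at most $O(f^{-2})$, independently of $N$. It falls below it by at most $O(f^{-1}\log N)$ for periodic networks and $O(N/f)$ in general. Finally, we construct networks with nonnegative weights that attain all three orders. The frequency that guarantees an averaged instability is therefore of order $\log N$ or $N$, respectively. On directed networks it is exponential in $N$.

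## I. INTRODUCTION

Turing showed in 1952 that diffusion can destabilize an equilibrium that is stable under the reactions alone.[1] Othmer and Scriven carried the analysis over to networks,[2] where Laplacian eigenvectors replace Fourier modes.[3] The theory now includes species that move on different layers[4] and interactions among more than two nodes.[5]

For networks that change in time, the main tool is averaging, which also underlies fast-switching criteria for synchronization.[6] Petit *et al.* showed that an instability of the averaged network survives above a threshold frequency. They computed that threshold from the monodromy matrix, one network at a time.[7] Shi and Zhu extended averaging to homogeneous and heterogeneous higher-order temporal networks.[8] Their instability conditions use a common eigenbasis for the averaged coupling matrices. Other approaches follow the instantaneous Laplacian modes.[9,10] Recent work treats fast switching on directed higher-order networks[11] and synchronization at intermediate switching rates.[12] Ritchie's theory of temporal multiplex networks gives explicit inequalities when the layers commute and uses numerical computation otherwise.[13]

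To our knowledge, the dependence of the threshold on the network size has not been determined. General perturbation theory gives an error $O(f^{-1/(2N)})$ for periodic networks,[14] which guarantees the averaged prediction only at exponentially high frequency. Kahan proved that a perturbation of size $\varepsilon$ moves the eigenvalues of a Hermitian matrix by $O(\varepsilon\log N)$, and that this order is optimal.[15] His theorem is the closest precedent for our logarithmic law. However, the activator–inhibitor matrix is not Hermitian, and only special perturbations arise from oscillating networks.

In this paper, we find the threshold up to constant factors for undirected networks, and its logarithm up to constant factors for directed ones. Suppose that the averaged system is stable or unstable with a small margin $\delta$. The worst-case frequencies needed for the temporal system to agree with it are as follows.

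| Networks | Stability | Instability |
|---|---|---|
| Undirected, periodic | $\Theta(\delta^{-1/2})$ | $\Theta(\delta^{-1}\log N)$ |
| Undirected, general | $\Theta(\delta^{-1/2})$ | $\Theta(\delta^{-1}N)$ |
| Directed, periodic or general | $\delta^{-\Theta(N)}$ | $\delta^{-\Theta(N)}$ |

No commutation is assumed between species, interaction orders or times. Section III proves the upper bounds and Sec. IV the lower bounds. The logarithm is necessary even in the pairwise model of Petit *et al.*

## II. DEFINITION OF THE SYSTEMS AND OF THE AVERAGING ERROR

We use the node form of the model of Ref. 8, with separate matrices for the two species:

$$
\dot\phi_i=g_1(\phi_i,\varphi_i)+\sum_{d,j}D_\phi^{[d]}C^{[d]}_{\phi,ij}(t)\phi_j,\qquad
\dot\varphi_i=g_2(\phi_i,\varphi_i)+\sum_{d,j}D_\varphi^{[d]}C^{[d]}_{\varphi,ij}(t)\varphi_j .
$$

The matrices $C^{[d]}$ describe diffusion through $d$-simplices. They are measurable in $t$ and have zero row sums. The system is homogeneous if $C_\phi^{[d]}=C_\varphi^{[d]}$ for all $d$, and heterogeneous otherwise. Put

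$$L_1=-\sum_dD_\phi^{[d]}C_\phi^{[d]},\qquad L_2=-\sum_dD_\varphi^{[d]}C_\varphi^{[d]}.$$

Let the reactions have a linearly stable equilibrium at which the first species is an activator. After rescaling the second perturbation by a nonzero constant, the Jacobian is

$$
J=\begin{pmatrix}a&-k\\k&-b\end{pmatrix},\qquad 0<a<b,\quad k^2>ab .
$$

Write $p=(a+b)/2$ and $\gamma=(b-a)/2$. The perturbation $x=(u,v)$ obeys

$$
\dot x=A(t)x,\qquad A(t)=\begin{pmatrix}a-L_1(t)&-k\\k&-b-L_2(t)\end{pmatrix},\tag{1}
$$

where scalars stand for multiples of the identity. Norms are Euclidean unless marked, and a bar denotes a time average.

Fix a coupling bound $\beta$. The class $\mathcal D$ consists of the $N$-node networks with

$$
\|L_i(t)\|\le\beta,\qquad \Big\|\int_0^t(L_i(\tau)-\bar L_i)\,d\tau\Big\|\le\frac\beta f\qquad(t\ge0,\ i=1,2).\tag{2}
$$

The second inequality defines what we mean by frequency $f$. It follows from the first if $L_i$ has a period of at most $1/f$. Layers with different frequencies $f_1,f_2$ are thus covered with $f=\min(f_1,f_2)$.

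The undirected class $\mathcal U\subset\mathcal D$ has symmetric positive semidefinite $L_i(t)$. The periodic class $\mathcal P\subset\mathcal U$ also has period $1/f$.

Let $\Phi(t)$ be the fundamental matrix of (1), and let $s(M)$ be the largest real part of an eigenvalue of $M$. The true and averaged growth rates are

$$\lambda=\limsup_{t\to\infty}t^{-1}\log\|\Phi(t)\|,\qquad s=s(\bar A).$$

Uniform perturbations decay, so $\lambda>0$ is a Turing instability. Differences between strongly negative rates do not affect stability. We therefore set $\lambda_*=\max(\lambda,-\gamma/2)$ and $s_*=\max(s,-\gamma/2)$, and define over each class

$$
\mathcal E^+(N,f)=\sup(\lambda_*-s_*),\qquad \mathcal E^-(N,f)=\sup(s_*-\lambda_*).
$$

Throughout, $f\ge f_0$. The positive constants $c,C,C_j,f_0,N_0,\delta_0$ depend only on $J$ and $\beta$, and in Sec. IV E also on the diffusion coefficients. They never depend on $N$.

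## III. THE THEORY OF TURING INSTABILITY AT FINITE FREQUENCY

### A. The averaged undirected system

Let $\Sigma=\mathrm{diag}(I,-I)$ and $[x]=x^*\Sigma x$. In the class $\mathcal U$, the matrix $\Sigma\bar A$ is symmetric and

$$
\mathrm{Re}\,x^*\bar Ax\le a|u|^2-b|v|^2=p[x]-\gamma|x|^2 .\tag{3}
$$

This is the skew-gradient structure known from FitzHugh–Nagumo equations,[16,17] whose reduction to a self-adjoint problem we adapt here.

Let $y=(\bar A-z)x$. The imaginary part of $x^*\Sigma y$ gives $|\mathrm{Im}\,z|\,|[x]|\le|x||y|$. Equation (3) gives $(\gamma+\mathrm{Re}\,z)|x|^2\le p[x]+|x||y|$. Hence all eigenvalues with $\mathrm{Re}\,z>-\gamma$ are real, and for nonreal $z$ in that half-plane

$$
\|(z-\bar A)^{-1}\|\le\frac{1+p/|\mathrm{Im}\,z|}{\gamma+\mathrm{Re}\,z}.\tag{4}
$$

For real $r>-\gamma$ define

$$Q=b+r+\bar L_2,\qquad S(r)=a-r-\bar L_1-k^2Q^{-1},\qquad T(r)=(b+r)S(r).$$

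Eliminating $v$ shows that $r$ is an eigenvalue of $\bar A$ exactly when $S(r)$ is singular. Moreover,

$$
T'(r)=-2(\gamma+r)-\bar L_1-k^2\bar L_2Q^{-2}\le-2(\gamma+r).\tag{5}
$$

Each ordered eigenvalue of $T(r)$ therefore decreases strictly to $-\infty$. It follows that $s-r$ has the sign of the largest eigenvalue of $S(r)$. Taking $r=0$, **the averaged system is Turing unstable if and only if**

$$
\lambda_{\max}\big(a-\bar L_1-k^2(b+\bar L_2)^{-1}\big)>0 .\tag{6}
$$

### B. Persistence of stability

Put $W(t)=\int_0^t(A-\bar A)$, so that $\|W\|\le\beta/f$. Substitute $x=e^{rt}e^{W}y$ and use

$$e^{-W}Ae^W=A+[A,W]+O(f^{-2}),\qquad e^{-W}\tfrac{d}{dt}e^W=\dot W+\tfrac12[\dot W,W]+O(f^{-2}).$$

With $Z=\bar A-r$, we obtain

$$
\dot y=(Z+E(t))y,\qquad E=\tfrac12[A+\bar A,W]+O(f^{-2}),\qquad\|E\|\le C/f .\tag{7}
$$

This holds throughout $\mathcal D$. In $\mathcal U$, the matrices $\Sigma A$, $\Sigma\bar A$ and $\Sigma W$ are symmetric, so $\Sigma[A+\bar A,W]$ is antisymmetric. For real $y$ this gives

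$$|y^T\Sigma Ey|\le Cf^{-2}|y|^2.\tag{8}$$

For $r\in[-\gamma/2,a]$, set $\zeta=Zy$ and consider the form

$$U(y)=|\zeta|^2-p\,y^T\Sigma Zy,$$

which is of Brayton–Moser type.[18] Since $\Sigma Z$ is symmetric, applying (3) to $\zeta$ yields

$$
\dot U=2\zeta^TZ\zeta-2p[\zeta]+2\zeta^T(Z-p\Sigma)Ey\le-\gamma|\zeta|^2+\frac{C_1}f|\zeta||y| .\tag{9}
$$

Now take $r=s_*$, so that $S(r)\le0$ and $Q\ge q:=p+\gamma/2$. The second component of $\zeta$ is $\zeta_2=ku-Qv$. Completing the square gives

$$y^T\Sigma Zy=u^TS(r)u+\zeta_2^TQ^{-1}\zeta_2\le|\zeta|^2/q .$$

Together with (3), (8) and (9), this implies

$$
U\ge\frac{\gamma}{2q}|\zeta|^2,\qquad p[y]\ge\frac\gamma4|y|^2-\frac{|\zeta|^2}\gamma,
$$

$$
\dot U\le-\frac\gamma2|\zeta|^2+\frac C{f^2}|y|^2,\qquad \frac d{dt}[y]\le\frac2q|\zeta|^2+\frac C{f^2}|y|^2 .
$$

For a sufficiently large constant $C_2$, the form $V=[y]+C_2U$ satisfies $c|y|^2\le V\le C|y|^2$ and $\dot V\le Cf^{-2}V$. Consequently, **in the class $\mathcal U$,**

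$$
\|\Phi(t)\|\le Ce^{(s_*+Cf^{-2})t},\qquad \mathcal E^+\le Cf^{-2}.\tag{10}
$$

### C. Persistence of instability on undirected networks

The equation $Zy=\zeta$ is equivalent to $S(r)u=\zeta_1-kQ^{-1}\zeta_2$ and $v=Q^{-1}(ku-\zeta_2)$. Thus $\|Z^{-1}\|\le C_3(1+\|T(r)^{-1}\|)$ for $r\in[-\gamma/2,a]$.

Let $\theta=2C_1C_3/(\gamma f)\le1$. Call $r$ good if $T(r)$ has no eigenvalue in $(-\theta,\theta)$. For good $r$ we have $|y|\le\gamma f|\zeta|/C_1$, so $\dot U\le0$ by (9). By (5), the other values of $r$ have total measure at most $2N\theta/\gamma$.

Suppose that $s_*-\lambda_*>2N\theta/\gamma$. Then $s=s_*$, and there is a good $r\in(\lambda_*,s)$. A real unit eigenvector $x_0$ for $s$ has $p[x_0]\ge\gamma+s$ by (3). Therefore

$$U(x_0)=(s-r)^2-p(s-r)[x_0]\le-(s-r)(\gamma+r)<0 .$$

Since $U$ cannot increase, the solution of (7) starting at $x_0$ stays away from zero. This gives $\lambda\ge r$, a contradiction. Hence, **in the class $\mathcal U$,**

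$$\mathcal E^-\le CN/f.\tag{11}$$

### D. Persistence of instability on periodic undirected networks

In $\mathcal P$ we have $\Phi(1/f)=I+\bar A/f+O(f^{-2})$. The Floquet matrix $B=f\log\Phi(1/f)$ satisfies $s(B)=\lambda$ and $\|B-\bar A\|\le\varepsilon:=C/f$. We may assume $\varepsilon\le\gamma/12$, and we put $w=12p\varepsilon/\gamma$.

Write $s_*-\lambda_*=2\rho$. If $\rho<w$, the bound (13) below is immediate. Suppose that $\rho\ge w$. With $x_0$ as above, define

$$F(z)=2x_0^T(z-B)^{-1}(B-\bar A)x_0 .$$

This function is analytic for $\mathrm{Re}\,z>\lambda_*$, vanishes at infinity, and satisfies $F(s)=-2$. If also $|\mathrm{Im}\,z|\ge w$, then (4) gives $\varepsilon\|(z-\bar A)^{-1}\|\le1/3$. A Neumann series then gives

$$|F(z)|\le1\qquad(\mathrm{Re}\,z>\lambda_*,\ |\mathrm{Im}\,z|\ge w).\tag{12}$$

We next bound $F$ at $z=r+i\tau$, where $r=s-\rho$ and $|\tau|\le w$. Write $F=P/\Delta$, where $\Delta(z)=\det(z-B)$ and $P$ is a polynomial of degree less than $2N$.

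Let $z'$ lie on the segment $r+i[w,w+\rho]$. Then $|z-z'|\le3\rho$, while every zero of $\Delta$ is at distance at least $\rho$ from $z$. By (12),

$$|P(z')|\le|\Delta(z')|\le4^{2N}|\Delta(z)| .$$

The affine map of this segment onto $[-1,1]$ sends $z$ into $[-5,-1]$. By Chebyshev's extremal inequality, a polynomial of degree at most $n$ bounded by 1 on $[-1,1]$ is bounded by $10^n$ on $[-5,5]$. Hence $|F(z)|\le40^{2N}$.

Apply the maximum principle to $\log|F|$ on the half-strip $\mathrm{Re}\,z\ge r$, $|\mathrm{Im}\,z|\le w$. Comparison with a harmonic function on its boundary gives

$$
\log|F(z)|\le2\sqrt2\,N\log40\;e^{-\pi(\mathrm{Re}\,z-r)/(4w)}\cos\frac{\pi\,\mathrm{Im}\,z}{4w}.
$$

At $z=s$ the left side is $\log2$, so $\rho\le(4w/\pi)\log(16N)$. Thus, **in the class $\mathcal P$,**

$$\mathcal E^-\le Cf^{-1}\log(16N).\tag{13}$$

### E. Directed networks

Let $z_1,\dots,z_{2N}$ be the eigenvalues of $\bar A$, and let $0<\ell\le1$. By Chebyshev's bound for monic polynomials, every closed interval of length $\ell$ contains an $r$ with $\prod_j|r-\mathrm{Re}\,z_j|\ge(\ell/4)^{2N}$. Choose such an $r$ in $[s,s+\ell]$ or in $[s-\ell,s]$.

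Use $\|M^{-1}\|\le\|M\|^{2N-1}/|\det M|$ for $|\tau|\le2\|Z\|+1$, and a Neumann series for larger $|\tau|$. This gives

$$\int_{\mathbb R}\|(i\tau-Z)^{-1}\|^2d\tau\le(C/\ell)^{4N}.$$

Let $\Pi_\pm$ be the spectral projections of $Z$ for the right and left half-planes. The standard dichotomy form

$$R(y)=\int_0^\infty\big(|e^{-tZ}\Pi_+y|^2-|e^{tZ}\Pi_-y|^2\big)dt$$

has norm at most $(C/\ell)^{4N}$ by Plancherel's theorem. Its derivative along $\dot y=Zy$ is $|\Pi_+y|^2+|\Pi_-y|^2\ge|y|^2/2$. It is therefore nondecreasing along (7) when $\ell=C_4f^{-1/(4N)}$ with $C_4$ large.

For $r>s$, the form $R$ is negative definite, so $\lambda\le r$. For $r<s$, it takes a positive value, so $\lambda\ge r$. If this choice of $\ell$ exceeds 1, we use the trivial bound $|\lambda-s|\le C$. Hence, **in the class $\mathcal D$,**

$$\mathcal E^\pm\le Cf^{-1/(4N)}.\tag{14}$$

## IV. EXACT EXAMPLES

If $\beta\le\beta_c:=\det J/a$, then (6) shows that no averaged undirected network is unstable. We now prove sharpness for every $\beta>\beta_c$.

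### A. Construction of homogeneous and heterogeneous higher-order networks

Let $\|M\|_\diamond$ be the largest absolute row or column sum of $M$. This norm is submultiplicative and dominates $\|M\|$.

Let $G(t)$ be a periodic real $m\times m$ matrix, with $3m\le N$, and let $\lambda(G)$ be the growth rate of $\dot\xi=G\xi$. Suppose that $|G_{ij}(t)|\le\Gamma_{ij}$ for a constant symmetric matrix with $\|\Gamma\|_\diamond\le g$. Here $g$ is an absolute constant, chosen large enough for all the families below and their bounded scalar shifts.

For $\kappa>\beta_c$, the matrix $J_\kappa=J-\mathrm{diag}(0,\kappa)$ has a positive eigenvalue $\mu$, which tends to zero as $\kappa\downarrow\beta_c$. Fix $\kappa$ with $\kappa+5\mu\le\beta$, and set $\eta=\mu/(3g)$.

Take nodes $(i,e)$ with $1\le i\le m$ and $e\in\{1,0,-1\}$, and leave any remaining nodes isolated. With $G$ evaluated at $\eta t$, define the following nonnegative weights.

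- For $i\ne j$, the links to $(i,e)$ from $(j,e)$ and $(j,-e)$ have weights $\eta(\Gamma_{ij}+G_{ij})/2$ and $\eta(\Gamma_{ij}-G_{ij})/2$. These add when $e=0$.
- The links between $(i,0)$ and $(i,\pm1)$ have weight $w_i=\mu-\eta G_{ii}-\eta\sum_{j\ne i}\Gamma_{ij}\in[2\mu/3,4\mu/3]$.

Let $L(t)$ be the Laplacian of these links. Each triple $\{(i,e)\}_e$ also forms a static 2-simplex with Laplacian $I-\mathbf 1\mathbf 1^T/3$. Let $L_\triangle$ be the direct sum of these, and set

$$L_1=L,\qquad L_2=L+\kappa L_\triangle .$$

This is a homogeneous higher-order system. It is also a heterogeneous pairwise system, since $L_2$ is a graph Laplacian. It is undirected when $G$ is symmetric.

Let $L_\Gamma$ be the Laplacian with weights $\Gamma_{ij}$. The operators split over three orthogonal subspaces:

| Vectors | $L$ | $L_\triangle$ |
|---|---|---|
| $\xi\otimes(1,1,1)$ | $\eta L_\Gamma$ | $0$ |
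| $\xi\otimes(1,0,-1)$ | $\mu-\eta G(\eta t)$ | $1$ |
| $\xi\otimes(1,-2,1)$ | $\eta L_\Gamma+3\,\mathrm{diag}(w_i)\ge2\mu$ | $1$ |

In particular, $\|L_i\|\le\beta$. On each subspace, the propagator is the tensor product of $e^{tJ}$ or $e^{tJ_\kappa}$ with the propagator of $-L(t)$. Therefore

$$
\lambda=\max(\eta\lambda(G),\lambda'),\qquad s=\max(\eta s(\bar G),s'),\qquad \lambda',s'\le\max(s(J),-\mu)<0 .\tag{15}
$$

### B. Periodic undirected networks

**The error $f^{-2}$.** Let $h=\eta/f$. Let $G$ alternate between the two matrices $\left(\begin{smallmatrix}1&\pm1\\ \pm1&-1\end{smallmatrix}\right)$, each for a time $h/2$. Then $s(\bar G)=1$. The monodromy matrix has determinant 1 and trace $2\cosh^2(h/\sqrt2)$, so $\lambda(G)=1+h^2/24+O(h^4)$. By (15),

$$\mathcal E^+\ge cf^{-2}\quad\text{in }\mathcal P.\tag{16}$$

**A nearly symmetric nilpotent matrix.** For the logarithm we need an analogue of Kahan's example[15] whose antisymmetric part is bounded in the stronger norm $\|\cdot\|_\diamond$.

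Consider the functions in $L^2[0,1)$ that are constant on dyadic intervals of length $2^{-n}$. Let $M_j$ average over dyadic intervals of length $2^{-j}$. Let $\mathsf T_j$ translate to the right by $2^{-j}$, filling in zeros and truncating at 1. Define

$$K=\sum_{j=1}^n\mathsf T_jM_j .$$

Each term maps the indicator of a cell to a function supported strictly to its right, so $K$ is nilpotent. Also, $\langle1,K1\rangle=\sum_j(1-2^{-j})\ge n/2$.

Write $K$ in the orthonormal Haar basis. The constant has level 0, and wavelets with support of length $2^{1-l}$ have level $l$. The matrix $\sum_jM_j$ is diagonal, with entries in $[0,n]$.

For basis functions $\psi,\psi'$ of levels $l,l'$, the entry $\langle\psi',(\mathsf T_j-I)M_j\psi\rangle$ vanishes unless $j\ge\max(l,l')$. In that case it equals $\langle\psi',(\mathsf T_j-I)\psi\rangle$. The total variation of $\psi$ on the line is at most $4\cdot2^{l/2}$, so

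$$\|(\mathsf T_j-I)\psi\|_{L^1}\le4\cdot2^{l/2-j}.$$

The functions of level $l'$ have disjoint supports and are bounded by $2^{l'/2}$. Each absolute column sum of $K-\sum_jM_j$ is thus at most

$$\sum_{l'}\ \sum_{j\ge\max(l,l')}4\cdot2^{(l+l')/2-j}\le8\sum_{d\in\mathbb Z}2^{-|d|/2}<47 .$$

Left translations give the same bound for rows. We have obtained a nilpotent $2^n\times2^n$ matrix with

$$\|K\|_\diamond\le n+47,\qquad\|K-K^T\|_\diamond\le94,\qquad K_{11}\ge n/2 .\tag{17}$$

**The error $f^{-1}\log N$.** We now realize a multiple of $K$ exactly as a Floquet block of a symmetric $G(t)$. Let $\omega=2\pi f/\eta$ and $n=\lfloor\min(\log_2(N/9),\omega)\rfloor$. Define

$$
B=\frac K{100\omega},\qquad \Theta=\frac{1+2\omega^{-2}}{400}(K-K^T),\qquad O=\Theta+(I+\Theta^2)^{1/2}.
$$

Since $\Theta$ is antisymmetric and $\|\Theta\|_\diamond\le1/2$, the binomial series shows that $O$ is orthogonal and $\|O\|_\diamond\le2$. Put

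$$
\Omega=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\quad Y=\frac1\omega\begin{pmatrix}I\\O\end{pmatrix},\quad X=YB+Y+\omega\Omega Y,\quad H=B-X^TY .
$$

Using $Y^TY=2\omega^{-2}$ and $(\Omega Y)^TY=2\omega^{-2}\Theta$, we find

$$H=\tfrac12(1-2\omega^{-2})(B+B^T)-2\omega^{-2}.$$

Hence the matrix

$$
G(t)=\begin{pmatrix}H&X^Te^{-\omega t\Omega}\\ e^{\omega t\Omega}X&-I\end{pmatrix}\tag{18}
$$

is symmetric. The matrix $H$ and both blocks of $X$ have bounded $\diamond$-norm, so a suitable $\Gamma$ exists.

The periodic substitution $\xi=(\xi_1,e^{\omega t\Omega}(Y\xi_1+\xi_2))$ turns $\dot\xi=G\xi$ into

$$\dot\xi_1=B\xi_1+X^T\xi_2,\qquad\dot\xi_2=-(I+\omega\Omega+YX^T)\xi_2 .$$

Since $\|YX^T\|\le C/\omega$, the component $\xi_2$ decays exponentially. As $B$ is nilpotent, $\lambda(G)=0$. On the other hand, $\bar G=\mathrm{diag}(H,-I)$, so $s(\bar G)\ge H_{11}\ge n/(400\omega)$ for large $\omega$. For $N\ge N_0$ we conclude that

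$$\mathcal E^-\ge c\min(1,f^{-1}\log N)\quad\text{in }\mathcal P.\tag{19}$$

### C. Undirected networks with two time scales

We use fast oscillations to move each growing component toward lower growth rates, in the spirit of Millionshchikov's rotation method.[19] Consider first the planar system

$$
\dot\xi=\big(\mathrm{diag}(\omega^{-1},0)+R_\omega(t)\big)\xi,\qquad R_\omega(t)=\begin{pmatrix}\cos\omega t&\sin\omega t\\ \sin\omega t&-\cos\omega t\end{pmatrix}.
$$

In polar coordinates $(\rho,\theta)$, with $\alpha=\omega t-2\theta$, it reads

$$\dot\theta=\sin\alpha-\frac{\sin2\theta}{2\omega},\qquad \frac{\dot\rho}{\rho}=\cos\alpha+\frac{\cos^2\theta}\omega .$$

Differentiation gives

$$
\frac d{dt}\Big(\theta+\frac{\cos\alpha}\omega+\frac{\sin2\alpha}{2\omega^2}\Big)=\frac{2-\sin2\theta}{2\omega}+O(\omega^{-2}),\qquad
\frac d{dt}\Big(\log\rho-\frac{\sin\alpha}\omega\Big)=O(\omega^{-1}).
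$$

For large $\omega$, the angle starting at 0 therefore reaches $\pi/2$ at some time $t_*\in[\omega/2,5\omega]$. The propagator over $[0,t_*]$ maps the first axis exactly onto the second. Its norm is bounded by an absolute constant $C_5\ge1$.

Let $m=\lfloor\min(N/3,\omega)\rfloor$ and $G_0=\omega^{-1}\mathrm{diag}(1,\dots,m)$. During stage $l$, which occupies $[lt_*,(l+1)t_*)$, pair the indices $(j+1,j)$ with $j\equiv l\pmod2$. Define $G$ by adding $R_\omega(t-lt_*)$ to $G_0$ on each ordered pair.

This $G$ is symmetric and has period $2t_*$. Integrals of $R_\omega$ have norm at most $2/\omega$, so

$$\bar G=G_0+O(\omega^{-2}),\qquad\Big\|\int_0^t(G-\bar G)\Big\|\le8/\omega.$$

By the table in Sec. IV A, the network satisfies (2) if $\omega=24f/\beta$.

Column $i$ of a stage propagator has at most two nonzero entries, each at most $C_5e^{it_*/\omega}$ in modulus (here $i$ is the index). Expand a product of these propagators as a sum over paths of indices.

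The upper index of a pair must move down. It is then upper again in the next stage, and so it continues down to 1. A lower index either moves up and remains lower, or stays and becomes upper. An unpaired endpoint waits for one stage.

Apart from initial and final pieces of length at most $2m$, every contributing path thus consists of excursions $1,2,\dots,j,j,\dots,2,1$. Each excursion has mean index at most $(m+1)/2$. Counting at most two choices per stage gives

$$0\le\lambda(G)\le\frac{m+1}{2\omega}+\frac{\log(2C_5)}{t_*}\le\frac{m/2+C}\omega ,$$

where the first inequality follows from $\mathrm{tr}\,G>0$. Since $s(\bar G)=m/\omega+O(\omega^{-2})$, for $N\ge N_0$ we obtain

$$\mathcal E^-\ge c\min(1,N/f)\quad\text{in }\mathcal U.\tag{20}$$

### D. Directed networks

Let $N\ge12$, $m=\lfloor N/3\rfloor$ and $\omega=2\pi f/\eta$. Define

$$B_\theta=\sum_{i<m}e_ie_{i+1}^T+\theta e_me_1^T,\qquad X=e_me_2^T\pm e_3e_1^T .$$

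Then $s(B_\theta)=\theta^{1/m}$ for $\theta\ge0$. Also $X^2=0$ and $XB_\theta X=\pm e_me_1^T$. With $h(t)=\omega^{-1}\sin\omega t$, set

$$G=\dot hX+(I+hX)B_\theta(I-hX).$$

Its fundamental matrix is $(I+hX)e^{tB_\theta}$, so $\lambda(G)=\theta^{1/m}$. Its average is $B_{\theta\mp\theta_0}$, where $\theta_0=1/(2\omega^2)$.

The upper sign with $\theta=\theta_0$ gives $\lambda(G)-s(\bar G)=\theta_0^{1/m}$. The lower sign with $\theta=0$ gives the opposite difference. Since $m\ge N/4$, these networks of period $1/f$ show that

$$\mathcal E^\pm\ge cf^{-8/N}\quad\text{in }\mathcal D.\tag{21}$$

### E. Homogeneous pairwise networks

We now show that (19) also holds in the model of Ref. 7, where $L_i=D_iL(t)$. Fix $D=\mathrm{diag}(D_1,D_2)>0$ such that $J-lD$ is unstable for some $l>0$. In this subsection $\mu$ denotes the smaller root of $\det(J-lD)$, and we assume $\beta\ge2\mu D_2$.

The matrix $J_0=J-\mu D$ has eigenvalues $0$ and $-\nu<0$. Its diagonal entries are $a_0$ and $-b_0$, with $b_0>a_0>0$. Use a basis in which $J_0=\mathrm{diag}(0,-\nu)$. The spectral projection for 0 is $(J_0+\nu)/\nu$, so in this basis

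$$d_j:=(D^j)_{11}=(b_0D_1^j-a_0D_2^j)/\nu .$$

The determinant has negative derivative at $\mu$, which means $d_1<0$. This forces $D_2>D_1$, and hence $d_2<0$.

Let $\omega=2\pi f$ and $\varepsilon=1/\omega$. Take $G$ of the form (18), with three changes:

- The lower-right block is $\mu I/6$.
- $X=\chi\binom I\Theta$, where $\chi>0$ is a small constant.
- The small matrices $H=H^T$ and $\Theta=-\Theta^T$ are unknown.

We can then take $\|\Gamma\|_\diamond\le\mu/3$. Build the links of Sec. IV A with $\eta=1$ and only the copies $e=\pm1$, joining $(i,1)$ to $(i,-1)$ with weight $w_i/2$. On vectors even in $e$, $L=L_\Gamma$ has spectrum in $[0,2\mu/3]$, and the system is stable. On odd vectors, $L=\mu-G$.

In the frame rotating with $e^{\omega t\Omega}$, the odd part has the constant matrix

$$
\mathcal A=\begin{pmatrix}J_0\otimes I+D\otimes H&D\otimes X^T\\ D\otimes X&J_1\otimes I-\omega I\otimes\Omega\end{pmatrix},
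$$

where $J_1=J-\tfrac56\mu D$ is stable. We seek an invariant subspace satisfying $\mathcal A\binom V{\varepsilon Y}=\binom V{\varepsilon Y}B$, with $V=\binom IP$. The equations are

$$
\begin{aligned}
(J_0\otimes I+D\otimes H)V+\varepsilon(D\otimes X^T)Y&=VB,\\
(D\otimes X)V+\varepsilon(J_1\otimes I)Y-(I\otimes\Omega)Y&=\varepsilon YB .
\end{aligned}
$$

At $\varepsilon=0$ the second equation gives $Y=-(D\otimes\Omega X)V$. If also $H=0$, the first is solved by $B=P=0$. The derivative in $(B,P,Y)$ there is triangular, with diagonal $-I,-\nu I,-I\otimes\Omega$.

These equations are polynomial in the matrix blocks, with coefficients independent of $n$. The analytic implicit function theorem in the norm $\|\cdot\|_\diamond$ therefore solves them near $(H,\Theta,\varepsilon)=0$, with radii and bounds independent of $n$.

At $\varepsilon=0$, uniqueness gives $B=\Lambda(H)$, where $\Lambda(h)=d_1h+O(h^2)$ is the small eigenvalue of $J_0+hD$. Using $X^T\Omega X=-2\chi^2\Theta$ in the first equation, we obtain

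$$B=\Lambda(H)+\varepsilon\Psi(H,\Theta,\varepsilon),\qquad\Psi(0,\Theta,0)=2\chi^2d_2\Theta ,$$

with $\Psi$ analytic and uniformly bounded.

Since $\Lambda(H)$ is symmetric, the map

$$(H,\Theta)\mapsto\big(B+B^T,\ \varepsilon^{-1}(B-B^T)\big)$$

extends analytically to $\varepsilon=0$. There it vanishes at the origin and has a triangular derivative with nonzero scalar diagonal $2d_1,4\chi^2d_2$. Let $n=\lfloor\min(\log_2(N/9),\omega)\rfloor$. By (17) and a second use of the implicit function theorem, we can achieve

$$B=c_1\varepsilon\,(K-nI/4)$$

for a small constant $c_1$ and all large $\omega$.

On the quotient by the invariant subspace, $\mathcal A$ equals

$$\mathrm{diag}(-\nu I,\ J_1\otimes I-\omega I\otimes\Omega)+O(\chi+\|H\|+\varepsilon).$$

Because $\Omega$ is antisymmetric, the first term has a strict quadratic Lyapunov function with constants independent of $\omega$ and $n$. The quotient is thus stable if $\chi$, and then $c_1$ and $\varepsilon$, are small. All eigenvalues of $B$ are negative, so $\lambda<0$.

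The averaged spectrum contains that of $\Lambda(H)=B-\varepsilon\Psi$. Its first diagonal entry gives $s\ge\varepsilon(c_1n/4-C)$. For $N\ge N_0$, we have therefore constructed a periodic undirected pairwise network with

$$\lambda<0,\qquad s\ge c\min(1,f^{-1}\log N).\tag{22}$$

### F. The sharp thresholds

Combining the upper bounds (10), (11), (13), (14) and $|\lambda-s|\le C$ with the examples (16) and (19)–(21) proves the following result.

**Theorem.** *Let $\beta>\beta_c$, $N\ge N_0$ and $f\ge f_0$. Up to constant factors depending only on $J$ and $\beta$,*

$$
\begin{aligned}
\text{in }\mathcal P:&\qquad \mathcal E^+\asymp f^{-2},\qquad \mathcal E^-\asymp\min(1,f^{-1}\log N),\\
\text{in }\mathcal U:&\qquad \mathcal E^+\asymp f^{-2},\qquad \mathcal E^-\asymp\min(1,N/f).
\end{aligned}
$$

*In $\mathcal D$, and in its subclass of period $1/f$,*

$$cf^{-8/N}\le\mathcal E^\pm\le Cf^{-1/(4N)}.$$

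*All lower bounds are attained with nonnegative weights, both by homogeneous higher-order systems and by heterogeneous pairwise systems.*

For $0<\delta\le\delta_0$, define the instability threshold as the infimum of the frequencies above which $s\ge\delta$ implies $\lambda>0$ throughout the class. Define the stability threshold in the same way, with $s\le-\delta$ and $\lambda<0$.

Each implication holds when the corresponding error is below $\delta$. Conversely, suppose that one of the examples in Secs. IV B–D has error above $\delta$. Shift $G$ by a multiple of the identity so that $\eta s(\bar G)=\delta$ or $-\delta$, as appropriate. By (15), the implication then fails. Solving these inequalities for $f$ gives the table in Sec. I.

## V. DISCUSSION

On undirected networks, condition (6) decides the averaged problem, and the theorem tells how fast a network must oscillate to guarantee the same outcome. Predictions of stability are reliable at a frequency independent of the number of nodes. Predictions of instability are not. By (22), at any high frequency there is a large pairwise network that is stable although its average is unstable by a fixed margin. The threshold of Refs. 7 and 8 therefore cannot be uniform in the network size.

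These thresholds describe the worst case, and a particular network may need a much lower frequency. We have not optimized the constants. The analysis concerns the linear onset of instability for two species with bounded coupling, and it does not describe the final nonlinear pattern. With three or more species the symmetry of $\Sigma A$ is generally lost, and we have not determined the corresponding undirected thresholds.
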